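\documentclass[12pt,centertags,oneside]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[top=3.5cm,left=2.5cm,right=2.5cm,bottom=3.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\ddc}{\mathrm{dd}^c}
\newcommand{\diff}{\mathrm{d}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

\numberwithin{equation}{section}

\title{Density and intersection of $(1,1)$-currents: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kaufmann and Vu that the Dinh--Sibony product of positive closed $(1,1)$-currents with a positive closed current equals their wedge product whenever the latter is classically defined. We test the dilated currents along families of parallel affine graphs. The averages of the potentials that appear become decreasing sequences after extraction and multiplication by constants tending to one. No induction on the number of currents and no Lelong numbers are needed, and continuity along decreasing sequences is used only for the full product.
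\end{abstract}

\maketitle

\section{Introduction and main results} \label{sec1}

Consider positive closed currents $T_1,\ldots,T_m$, $m\ge 2$, on an $n$-dimensional complex manifold $X$. If all but one of them are of bidegree $(1,1)$, they can often be multiplied by means of plurisubharmonic (psh) potentials, see \cite{BT76,Dem,FS95}. Dinh and Sibony \cite{DS18} proposed another product, which uses no potentials and is obtained as follows.

Let $\pi:N\Delta\to\Delta$ be the normal bundle of the diagonal $\Delta\simeq X$ of $X^m$. We view $\Delta$ also as the zero section, and write $A_\lambda$ for the dilation of the fibers by $\lambda\in\C^*$. A smooth diffeomorphism $\tau$ between neighbourhoods of $\Delta$ in $X^m$ and in $N\Delta$ is \textit{admissible} if it fixes each point of $\Delta$ and its differential induces the identity of $N\Delta$. Put
$$\mathbf T:=T_1\otimes\cdots\otimes T_m.$$
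A positive closed current $R$ on $N\Delta$ is a \textbf{density current} of $(T_1,\ldots,T_m)$ if, along some sequence $\lambda_k\to\infty$, we have $(A_{\lambda_k})_*\tau_*\mathbf T\to R$ for all admissible $\tau$. When there is exactly one density current and it has the form $\pi^*S$, the current $S$ is called the \textbf{Dinh--Sibony product} and is written $T_1\curlywedge\cdots\curlywedge T_m$.

From now on $q:=m-1$, the currents $T_1,\ldots,T_q$ have bidegree $(1,1)$ and local psh potentials $u_1,\ldots,u_q$, and $T:=T_m$ has bidegree $(p,p)$ with $p+q\le n$. The next condition is taken from \cite{KV19}.

\begin{definition*}
\textbf{Property $(\star)$} for $(T_1,\ldots,T_q,T)$ consists of two requirements.

$(i)$ Starting from $S_{q+1}:=T$, for $j=q,\ldots,1$ the potential $u_j$ is locally integrable with respect to $S_{j+1}$, and one sets $S_j:=\ddc(u_jS_{j+1})$.

$(ii)$ If smooth psh functions $u_1^k,\ldots,u_q^k$ decrease to $u_1,\ldots,u_q$ on an open set as $k\to\infty$, then on that set
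$$u_j^k\,\ddc u^k_{j+1}\wedge\cdots\wedge\ddc u_q^k\wedge T\longrightarrow u_jS_{j+1}\qquad\text{for } 1\le j\le q-1.$$
The \textit{classical product} $T_1\wedge\cdots\wedge T_q\wedge T$ is then the current $S_1$.
\end{definition*}

The purpose of this note is to give a simple proof of the following result, in which $X$ need not be K\"ahler and nothing is assumed about the supports.

\begin{theorem}[Kaufmann--Vu {\cite[Theorem 1.1]{KV19}}] \label{thm:KV}
Under Property $(\star)$, the Dinh--Sibony product of $T_1,\ldots,T_q,T$ exists and
$$T_1\curlywedge\cdots\curlywedge T_q\curlywedge T=T_1\wedge\cdots\wedge T_q\wedge T.$$
\end{theorem}

The argument gives more at no extra cost.

\begin{theorem} \label{thm:main}
Let $S$ be a positive closed current on $X$. Suppose that near each point of $X$ the potentials $u_j$ can be chosen so that
\begin{equation} \label{eq:monotone}
\ddc u_1^k\wedge\cdots\wedge\ddc u_q^k\wedge T\longrightarrow S\quad\text{on } U
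\end{equation}
whenever smooth psh functions $u_j^k$ decrease to $u_j$, $1\le j\le q$, on an open set $U$. Then $(A_\lambda)_*\tau_*\mathbf T\to\pi^*S$ as $|\lambda|\to\infty$, for every admissible map $\tau$. In particular $T_1\curlywedge\cdots\curlywedge T_q\curlywedge T$ exists and equals $S$.
\end{theorem}

The closest earlier result is due to Huynh, Kaufmann and Vu \cite[Theorem 3.1]{HKV}, who assume the analogue of \eqref{eq:monotone} for every subfamily of $u_1,\ldots,u_q$. For criteria that apply in arbitrary bidegree we refer to \cite{Ahn25,Ahn26,Ngu25}.

The proofs in \cite{KV19} and \cite{HKV} rest on the observation that testing the dilated currents against radial volume forms of the fibers replaces each $u_j$ by its standard regularization. These test forms see only part of the currents, and both papers treat the rest by induction on $m$. In \cite{KV19} this is done with a Hartogs-type inequality for the currents multiplied by their potentials. The proof in \cite{HKV}, which also supplies a mass bound that its authors note was overlooked in \cite{KV19}, shows that the Lelong numbers of the $u_j$ vanish almost everywhere for the partial products. It deduces that the limit currents have minimal horizontal dimension, and then uses the structure of such currents.

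We keep the observation from \cite{KV19}, and as in \cite{HKV} we bound masses with positive test forms of product type. The new point is to allow kernels that are neither radial nor centred, and whose position in the fiber depends linearly on the base point. The corresponding forms generate a dense space of test forms, and \eqref{eq:monotone} still applies to each of them, because the resulting averages of $u_j$ are monotone up to factors tending to $1$. One computation therefore gives the mass bound and the limit, and the other steps mentioned above disappear. The estimate behind this monotonicity adapts the classical comparison between means and maxima of psh functions, used for instance by B\l ocki and Ko\l odziej \cite{BK07} to compare regularizations in different charts. The idea of recovering a current from its slices in many directions is also classical.

Both theorems are proved in Section \ref{sec2}. Besides the basic properties of positive currents \cite[Chapter III, \S 1]{Dem}, we use the sub-mean value inequality and Hadamard's three circles theorem: the maximum of a psh function on the closed ball $\overline B(x,s)$ is a convex function of $\log s$. (The case of balls follows from that of discs by restricting to the complex lines through $x$.)

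\section{Density product vs.\ monotone limits} \label{sec2}

By a partition of unity on $\Delta$, it is enough to prove the convergence in Theorem \ref{thm:main} over a neighbourhood of a given point. We thus work in a chart $B(0,3)\subset\C^n$ on which the $u_j$ are defined and, after subtracting constants, satisfy $u_j\le-1$. Put $U:=B(0,1)$. The map
$$\varrho(x^1,\ldots,x^q,x):=(x^1-x,\ldots,x^q-x,x)=:(y^1,\ldots,y^q,x)=(y,x)$$
trivializes $N\Delta$ over the chart, so that $\pi(y,x)=x$ and $A_\lambda(y,x)=(\lambda y,x)$. Set
$$N:=nq,\qquad d:=n-p-q\ge0,\qquad E:=\C^N\times U,\qquad R_\lambda:=(A_\lambda)_*\varrho_*\mathbf T.$$
Then $R_\lambda$ is the pull-back of $\mathbf T$ by $(y,x)\mapsto(x+\lambda^{-1}y^1,\ldots,x+\lambda^{-1}y^q,x)$. It is a positive current of bidimension $(N+d,N+d)$, defined near any given compact subset of $E$ once $|\lambda|$ is large. We begin with the convergence in these coordinates.

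\begin{proposition} \label{prop:linear}
Under the hypothesis of Theorem \ref{thm:main}, $R_\lambda\to\pi^*S$ on $E$ as $|\lambda|\to\infty$.
\end{proposition}

The proof uses two lemmas. We write $\diff V$ for the Euclidean volume form.

\begin{lemma} \label{lem:average}
Let $u\le-1$ be psh on $B(0,3)$, $u\not\equiv-\infty$. Let $L:\C^n\to\C^n$ be complex linear and let $\chi\ge0$ be a test function on $\C^n$ of integral $1$. For $|\lambda|$ large, the function
$$u^\lambda(x):=\int_{\C^n}u\big(x+\lambda^{-1}(a+Lx)\big)\,\chi(a)\,\diff V(a)$$
is smooth and psh near $\overline U$, and there are positive constants $c_\lambda\to1$ such that
\begin{enumerate}
\item[(a)] $c_\lambda u^\lambda\to u$ pointwise on $U$ as $|\lambda|\to\infty$;
\item[(b)] for each fixed large $\lambda$, we have $c_\mu u^\mu\le c_\lambda u^\lambda$ on $U$ as soon as $|\mu|$ is large enough.
\end{enumerate}
\end{lemma}

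\begin{proof}
The function $u^\lambda$ is the convolution of $u$ with a non-negative test function, evaluated at $x+\lambda^{-1}Lx$. Hence it is smooth and psh.

Choose $\kappa>0$ with $|a+Lx|\le\kappa$ for $a\in\supp\chi$ and $x\in U$. Put $r:=\kappa/|\lambda|$ and assume $r<1/3$. For $x\in U$ and $0<s\le1$, let $M_s=M_s(x)$ be the maximum of $u$ on $\overline B(x,s)$. Fix $x$ and pick $z\in\overline B(x,r)$ with $u(z)=M_r$. Then
$$\overline B(x,r)\subset\overline B(z,2r)\subset\overline B(x,3r).$$
The number $u^\lambda(x)$ is the integral of $u$ against a probability measure on $\overline B(x,r)$ with density at most $|\lambda|^{2n}\max\chi$. This measure is at most $C$ times the normalized Lebesgue measure of $\overline B(z,2r)$, where $C:=\vol B(0,2\kappa)\cdot\max\chi$. Since $M_{3r}-u\ge0$ on $\overline B(z,2r)$, the sub-mean value inequality at $z$ gives
$$0\le M_r-u^\lambda(x)\le M_{3r}-u^\lambda(x)\le C\,(M_{3r}-M_r).$$
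By the three circles theorem,
$$\frac{M_{3r}-M_r}{\log3}\le\frac{M_1-M_r}{\log(1/r)}\le\frac{-M_r}{\log(1/r)}.$$
With $\varepsilon_\lambda:=C\log3/\log(1/r)$, which is independent of $x$ and tends to $0$, we obtain
\begin{equation} \label{eq:sandwich}
(1+\varepsilon_\lambda)M_r\le u^\lambda\le M_r\quad\text{on } U.
\end{equation}

Take $|\lambda|$ so large that $c_\lambda:=1-\varepsilon_\lambda>0$. By upper semicontinuity $M_r$ decreases to $u$ as $r\to0$, so \eqref{eq:sandwich} gives (a). Since $M_r\le-1$, it also gives, for $|\mu|\ge|\lambda|$,
$$c_\lambda u^\lambda\ge(1-\varepsilon_\lambda^2)M_r\ge M_r+\varepsilon_\lambda^2
\qquad\text{and}\qquad
c_\mu u^\mu\le c_\mu M_r=M_r+\varepsilon_\mu|M_r|.$$
For fixed $\lambda$ the function $M_r$ is bounded on $U$, because $u^\lambda\le M_r\le-1$. As $\varepsilon_\mu\to0$, (b) follows.
\end{proof}

For a complex linear map $L=(L_1,\ldots,L_q):\C^n\to(\C^n)^q=\C^N$, let $\Omega_L$ be the pull-back of the volume form of $\C^N$ by $(y,x)\mapsto y-Lx$. It is a strongly positive $(N,N)$-form with constant coefficients. Multiplying a current by $\Omega_L$ amounts to integrating its slices along the parallel graphs $y=a+Lx$, although no slicing theory is needed below.

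\begin{lemma} \label{lem:slice}
For every $L$ we have $R_\lambda\wedge\Omega_L\to\pi^*S\wedge\Omega_L$ on $E$ as $|\lambda|\to\infty$.
\end{lemma}

\begin{proof}
We use the coordinates $(a,x)$ on $E$, where $a^j:=y^j-L_jx$. Then $\Omega_L=\diff V(a)$. Consider first a test form
\begin{equation} \label{eq:product}
\Phi=\chi_1(a^1)\cdots\chi_q(a^q)\,\phi(x),
\end{equation}
where the $\chi_j\ge0$ are test functions of integral $1$ and $\phi$ is a test $(d,d)$-form on $U$. Let $u_j^\lambda$ and $c_{j,\lambda}$ be given by Lemma \ref{lem:average} for $(u_j,L_j,\chi_j)$. We claim that
\begin{equation} \label{eq:fubini}
\langle R_\lambda\wedge\Omega_L,\Phi\rangle=\langle\ddc u_1^\lambda\wedge\cdots\wedge\ddc u_q^\lambda\wedge T,\phi\rangle.
\end{equation}
If the $u_j$ are smooth, then
$$R_\lambda=\bigwedge_{j=1}^q\ddc\Big[u_j\big(x+\lambda^{-1}(a^j+L_jx)\big)\Big]\wedge\pi^*T.$$
The factor $\diff V(a)$ kills every term containing some $\diff a$ or $\diff\bar a$, so only the derivatives in $x$ remain. The $j$-th factor depends only on $(a^j,x)$, and integration in $a^1,\ldots,a^q$ gives \eqref{eq:fubini}. In general, fix $\lambda$ and approximate the $u_j$ in $L^1_{\rm loc}$ by smooth functions. The left side of \eqref{eq:fubini} passes to the limit by continuity of the tensor product of currents. So does the right side, because the corresponding convolutions $u_j^\lambda$ converge in $\mathcal C^\infty(U)$. This proves the claim.

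By Lemma \ref{lem:average}, any sequence of values of $\lambda$ tending to $\infty$ has a subsequence along which $c_{j,\lambda}u_j^\lambda$ decreases to $u_j$ on $U$ for all $j$. Since $c_{j,\lambda}\to1$, hypothesis \eqref{eq:monotone} shows that \eqref{eq:fubini} tends to $\langle S,\phi\rangle$ along this subsequence. The initial sequence was arbitrary, so
\begin{equation} \label{eq:limit}
\lim_{|\lambda|\to\infty}\langle R_\lambda\wedge\Omega_L,\Phi\rangle=\langle S,\phi\rangle=\langle\pi^*S\wedge\Omega_L,\Phi\rangle.
\end{equation}

It remains to pass to arbitrary test forms. The currents $R_\lambda\wedge\Omega_L$ and $\pi^*S\wedge\Omega_L$ are positive and vanish on all terms containing some $\diff a$ or $\diff\bar a$. Taking for $\phi$ a cut-off function times $(\ddc|x|^2)^d$ in \eqref{eq:limit} therefore bounds the trace measure, and hence the mass, of $R_\lambda\wedge\Omega_L$ on any compact set, uniformly for large $|\lambda|$. By the Weierstrass approximation theorem, a test $(d,d)$-form on $E$ involving only the differentials $\diff x,\diff\bar x$ is a uniform limit of linear combinations of forms \eqref{eq:product} supported in a fixed compact set. The lemma follows.
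\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:linear}]
The forms $\Omega_L$ span the space of all $(N,N)$-forms with constant coefficients on $\C^N\times\C^n$. Indeed, by polarization this space is spanned by the products $i\alpha_1\wedge\bar\alpha_1\wedge\cdots\wedge i\alpha_N\wedge\bar\alpha_N$ of constant $(1,0)$-forms and their conjugates, that is, by the pull-backs of the volume form of $\C^N$ under linear maps $(y,x)\mapsto Py+Qx$. If $P$ is invertible, this pull-back is $|\det P|^2\,\Omega_L$ with $L=-P^{-1}Q$. The other pull-backs are limits of these, and a subspace of a finite-dimensional space is closed.

Since $d\ge0$, each monomial of bidegree $(N+d,N+d)$ in the coordinate differentials has a factor of bidegree $(N,N)$. Hence every test form of bidegree $(N+d,N+d)$ on $E$ is a finite sum of forms $\Omega_L\wedge\Phi$, with $\Phi$ a test $(d,d)$-form. We conclude by applying Lemma \ref{lem:slice} to each term.
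\end{proof}

The limit does not depend on the admissible map. This is known \cite{DS18,KV19}, and we check it directly.

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
Let $\tau$ be admissible and put $\sigma:=\tau\circ\varrho^{-1}$ near $\{y=0\}$. Admissibility means that
$$\sigma(y,x)=\big(y+f(y,x),\,x+g(y,x)\big),$$
where $f$ and $g$ are smooth and $f$, $D_yf$, $g$ vanish on $\{y=0\}$. Here $D$ denotes real derivatives. By Taylor's formula, locally uniformly in $x$, the functions $f,D_xf$ are $O(|y|^2)$, the functions $D_yf,g,D_xg$ are $O(|y|)$, and $D_yg$ is bounded. Consequently the maps $\sigma_\lambda:=A_\lambda\circ\sigma\circ A_\lambda^{-1}$, which are given by
$$\sigma_\lambda(y,x)=\big(y+\lambda f(\lambda^{-1}y,x),\,x+g(\lambda^{-1}y,x)\big),$$
tend to the identity in $\mathcal C^1$ on compact subsets of $E$. The same holds for $\sigma_\lambda^{-1}$, because $\sigma^{-1}$ has the same form as $\sigma$.

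Let $\Phi$ be a test form on $E$. For large $|\lambda|$ the forms $\sigma_\lambda^*\Phi$ are thus supported in a fixed compact subset of $E$, and they converge uniformly to $\Phi$. The currents $R_\lambda$ are positive and converge by Proposition \ref{prop:linear}, so their masses on this compact set stay bounded. As $A_\lambda\circ\tau=\sigma_\lambda\circ A_\lambda\circ\varrho$, we get
$$\langle(A_\lambda)_*\tau_*\mathbf T,\Phi\rangle=\langle R_\lambda,\sigma_\lambda^*\Phi\rangle=\langle R_\lambda,\Phi\rangle+o(1)\longrightarrow\langle\pi^*S,\Phi\rangle.$$
Hence $\pi^*S$ is a density current, and it is the only one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:KV}]
Let smooth psh functions $u_j^k$ decrease to $u_j$ on an open set. On that set,
$$u_1^k\,\ddc u_2^k\wedge\cdots\wedge\ddc u_q^k\wedge T\longrightarrow u_1S_2.$$
For $q\ge2$ this is condition $(ii)$ with $j=1$. For $q=1$ it reads $u_1^kT\to u_1T$, and follows from $(i)$ by dominated convergence. Applying $\ddc$ gives \eqref{eq:monotone} with $S=T_1\wedge\cdots\wedge T_q\wedge T$. In particular $S$ is positive and closed, and Theorem \ref{thm:main} applies.
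\end{proof}

\end{document}
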